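\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\CK}{\mathcal K}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\sig}{\sigma^{(2)}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{On the metabelian signature of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the metabelian von Neumann $\rho$-invariant $\rho^1$ of a knot from abelian signatures, in closed form in genus one and as a limit with an explicit error term in general. In particular, $\rho^1(9_{46})=\pm\frac12$.
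\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Cochran, Orr and Teichner \cite{COT1}, the von Neumann $\rho$-invariants of Cheeger and Gromov \cite{CG1} have been a principal tool in the study of topological knot concordance. The invariant attached to the abelianization of a knot group is the integral of the Levine--Tristram signature \cite{COT2}. In this paper we calculate the next one, which is attached to the maximal metabelian quotient.

Let $K\subset S^3$ be a knot, with Alexander module $A$ and Alexander polynomial $\Delta_K$. Denote by $M$ the result of zero surgery on $K$, and put $\Pi:=\pi_1(M)$. Let
\[
\phi:\Pi\to\Gamma:=\Pi/\Pi''=A\rtimes\Z
\]
be the quotient map. The \emph{metabelian signature} of $K$ is the real number
\[
\rho^1(K):=\rho(M,\phi).
\]
It is zero if $\Delta_K=1$. By a theorem of Davis \cite{D1}, it is also zero if $\Delta_K$ is irreducible and $K$ has finite order in the topological concordance group. Cochran, Harvey and Leidy posed the following open problem in \cite{CHL2}.

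\begin{prob}\label{prob}
Find methods to calculate the metabelian signature $\rho^1(K)$.
\end{prob}

The behavior of $\rho^1$ under connected sum and infection is known, see \cite{CHL1,CHL2,D1}. For anisotropic knots of finite algebraic order, Davis \cite{D1,D2} estimated $\rho^1(K)$ up to a bounded error by the abelian invariant of a link that represents a metabolizer for a multiple of $K$. These methods do not give exact values. The basic example is the ribbon knot $9_{46}$. The number $\rho^1(9_{46})$ enters \cite{CHL1} as an undetermined constant, and to our knowledge it has not been decided whether it vanishes.

Let $F$ be a Seifert surface of genus $g\geq1$ for $K$, with a collar $F\times[-1,1]$. A \emph{system of curves} on $F$ consists of disjoint one-holed tori $F_1,\dots,F_g\subset F$, together with simple closed curves $x_i,y_i\subset F_i$ that meet transversely in one point. It determines two links
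\[
L:=\bigcup_{i=1}^g\left(x_i\times\{\tfrac12\}\ \cup\ y_i\times\{-\tfrac12\}\right),\qquad
\widehat L:=L\cup\partial F_1\cup\dots\cup\partial F_g .
\]
Write $e$ for the trace of the Seifert matrix in the basis $x_1,y_1,\dots,x_g,y_g$, and $\sigma_{\widehat L}$ for the multivariable signature function of $\widehat L$. The meridians of $L$ define elements of $A$. The values of the characters of $A$ on these elements form a subtorus $\T\subset(S^1)^{2g}$, which is all of $(S^1)^{2g}$ when $\deg\Delta_K=2g$. We shall require the system to satisfy a genericity condition, called \emph{admissibility} (Section \ref{sec:adm}). If $\Delta_K\neq1$, then every Seifert surface carries an admissible system. All integrals over tori are taken with respect to the Haar probability measure.

Our answer to Problem \ref{prob} is the following theorem. Here $\sigma_\omega$ denotes the ordinary signature twisted by a character $\omega$.

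\begin{thm}\label{main}
Assume that $\Delta_K\neq1$, and fix an admissible system of curves on a Seifert surface of genus $g$.
\begin{enumerate}
\item[(a)] We have
\[
\left|\rho^1(K)-\frac e3-\int_{\T\times(S^1)^g}\sigma_{\widehat L}(\omega)\,d\omega\right|\leq g-1 .
\]
In particular, if $g=1$, then
\begin{equation}\label{genusone}
\rho^1(K)=\frac e3+\int_{(S^1)^3}\sigma_{L\cup K}(\omega)\,d\omega .
\end{equation}
\item[(b)] For $n\geq1$, let $V^{(n)}$ be the compact four-manifold constructed in Section \ref{sec:cut}, with its coefficient system in a free abelian group $A_n$ of finite rank. Then
\[
\left|\rho^1(K)-\frac e3-\frac1n\int_{\Hom(A_n,S^1)}\sigma_\omega(V^{(n)})\,d\omega\right|\leq\frac{g-1}{n}.
\]
\end{enumerate}
\end{thm}

No hypothesis is made on the algebraic concordance class of $K$. The manifold $V^{(1)}$ is given by a Kirby diagram drawn on $\widehat L$, and $V^{(n)}$ is a chain of $n$ copies of it. Thus the integrands are, almost everywhere, signatures of finite Hermitian matrices of Laurent polynomials. For $g\geq2$ the theorem determines $\rho^1(K)$ to any prescribed accuracy, but it does not give a closed formula.

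As an application we treat the ribbon pretzel knots
\[
R_k:=P(-2k-1,\,2k+1,\,-2k-1),\qquad k\geq1 .
\]
Up to mirror image, $R_1$ is the knot $9_{46}$.

\begin{thm}\label{946}
We have $\rho^1(9_{46})=\pm\frac12$, where the sign depends on the choice of mirror image. Moreover, $\rho^1(R_k)\neq0$ for every $k\geq1$.
\end{thm}

The difficulty in Problem \ref{prob} is to find a usable four-manifold with boundary $(M,\phi)$. We allow the coefficient system to be ramified along a configuration of closed surfaces, and we construct such a manifold from the twins of Montesinos \cite{Mo}. The ramification contributes one third of the sum of the self-intersection numbers. This is the mechanism of Hirzebruch's formula for the signature defect of a Hilbert modular cusp \cite{H2}. What remains is an $L^2$-signature, which becomes abelian when the manifold is cut along one hypersurface. In genus one this hypersurface is a thickened torus, and cutting along it does not change the signature.

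The use of branched covers to evaluate $\rho$-invariants goes back to Casson and Gordon \cite{CaG}. Cutting along acyclic tori is used for finite-dimensional representations by Viro \cite{Vi} and Toffoli \cite{To}. Bounds for $L^2$-signatures in terms of the genus of a cutting surface appear in \cite{CHH}.

\section{Alexander modules and signatures}

From now on we assume that $\Delta_K\neq1$. All manifolds are smooth and oriented, and corners are rounded without comment.

\subsection{Admissible systems of curves}\label{sec:adm}

Let $E_F$ be the exterior of $F\times[-1,1]$ in $S^3$, and put $H:=H_1(E_F)$. For a curve $z$ on $F$, write $z^\pm\in H$ for the class of $z\times\{\pm1\}$. A lift of $E_F$ to the infinite cyclic cover gives a homomorphism $\iota:H\to A$, and for a suitable generator $t$ of the deck group we have
\[
A=\left(H\otimes\Z[t^{\pm1}]\right)/\left(z^+-tz^-:\ z\in H_1(F)\right).
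\]
The group $A$ is torsion-free \cite{Cr}, and $A_\Q:=A\otimes\Q$ has dimension $\deg\Delta_K\geq2$.

Given a system of curves, Alexander duality identifies $H$ with $H_1(S^3\setminus L)$. The latter group is freely generated by the meridians $\mu(x_i)$ and $\mu(y_i)$. Evaluation on this basis identifies $\Hom(\iota(H),S^1)$ with the torus $\T$ of the Introduction.

We call the system \emph{admissible} if $\iota$ maps each of the following pairs to a linearly independent pair in $A_\Q$:
\begin{enumerate}
\item[(A1)] the meridians of any two distinct components of $L$;
\item[(A2)] $(\mu(x_i),x_i^+)$ and $(\mu(y_i),y_i^-)$, for $1\leq i\leq g$;
\item[(A3)] $(x_i^+,y_i^-)$ and $(x_i^+,y_i^+)$, for $1\leq i\leq g$.
\end{enumerate}

\begin{lem}\label{exist}
Every Seifert surface for $K$ carries an admissible system of curves.
\end{lem}

\begin{proof}
Define $p:H_1(F;\Q)\to A_\Q$ by $p(z):=\iota(z^-)$, so that $\iota(z^+)=tp(z)$. The map $z\mapsto z^+-z^-$ is an isomorphism $H_1(F)\to H$. It sends $x_i$ to $\pm\mu(y_i)$ and $y_i$ to $\pm\mu(x_i)$. Hence the rational span $B$ of $\iota(H)$ satisfies
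\[
B=(t-1)\operatorname{im}p\subset(t-1)B .
\]
Comparing dimensions gives $\operatorname{im}p=B=(t-1)B$. Thus $B$ is stable under $t^{\pm1}$, and $B=A_\Q$. It follows that $p$, $tp$ and $(t-1)p$ are all surjective.

Each condition in (A1)--(A3) says that $P(u)$ and $Q(v)$ are independent, where $P,Q$ are among these three maps and $u,v$ are two distinct members of the symplectic basis. This is a Zariski open condition on the basis. We claim that it is nonempty. By Witt's theorem, it is enough to find independent vectors $u,v\in H_1(F;\Q)$ that satisfy the condition and have the required intersection number.

If this number is $\pm1$, take a generic pair and rescale. If it is $0$, then $g\geq2$ and $P=Q$. Suppose that there is no such pair. For every $u$ with $P(u)\neq0$, the hyperplane $u^\perp$ is then contained in the proper subspace $P^{-1}(\Q P(u))$, and so equals it. Thus $\ker P$ is orthogonal to all such $u$, which forces $\ker P=0$. Then $u^\perp=\Q u$, contrary to $g\geq2$. This proves the claim.

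The algebraic group $\Sp_{2g}$ is irreducible and $\Sp_{2g}(\Z)$ is Zariski dense in it. Therefore some integral symplectic basis satisfies all the conditions. Every integral symplectic basis is realized by a system of curves.
\end{proof}

Suppose that $g=1$. The proof shows that $\iota$ and $z\mapsto z^+$ are injective. Let $a,b$ be the diagonal entries of the Seifert matrix and let $\ell$ be the linking number of $L$. Then
\begin{equation}\label{longitudes}
x^+=a\mu(x)+\ell\mu(y),\qquad y^-=\ell\mu(x)+b\mu(y).
\end{equation}
So the system is admissible if and only if $\ell\neq0$ and $ab\neq\ell^2$.

\subsection{Signatures}

For a compact four-manifold $V$ with a homomorphism $\psi$ from $\pi_1(V)$ to a countable group $G$, denote by $\sig(V)=\sig(V,\psi)$ the $L^2$-signature. We use the following facts. For the first three, see \cite{CG1} and \cite[Section 5]{COT1}.

\begin{enumerate}
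\item[(S1)] We have $\rho(\partial V,\psi)=\sig(V,\psi)-\sigma(V)$. This fixes our sign convention. If $G$ is finite and $\widetilde V$ is the associated $G$-cover, then $\sig(V,\psi)=\sigma(\widetilde V)/|G|$.
\item[(S2)] The $L^2$-signature does not change when $G$ is embedded in a larger group. It is multiplied by $n$ on passing to a subgroup of index $n$ and to the corresponding cover of $V$.
\item[(S3)] If $G$ is free abelian of finite rank, then $\sig(V,\psi)=\int_{\Hom(G,S^1)}\sigma_\omega(V)\,d\omega$.
\item[(S4)] Let $G_1\supset G_2\supset\cdots$ be normal subgroups of finite index in $G$ with trivial intersection. Then $\sig(V,\psi)$ is the limit of the $L^2$-signatures for the quotients $G/G_k$. The same holds for the $\rho$-invariant of a closed three-manifold. See \cite[Theorem 0.1]{LS} for the first statement, and \cite{CG2,LS} for the second.
\end{enumerate}

Let $G$ be a subgroup of $\Gamma$. It is poly-(torsion-free abelian), so $\Q G$ has a skew field of fractions $\CK$, and dimension over $\CK$ agrees with von Neumann dimension. If $V'\subset V$ is a compact submanifold of codimension zero, then
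\begin{equation}\label{codim}
\left|\sig(V)-\sig(V')\right|\leq\dim_{\CK}H_2(V,V';\CK).
\end{equation}
Indeed, the map $H_2(V';\CK)\to H_2(V;\CK)$ preserves the intersection forms, and the codimension of its image is at most the right hand side. Restricting a Hermitian form to a subspace of codimension $d$ changes its signature by at most $d$.

Finally, let $J\subset S^3$ be a link with $m$ components. Choose connected surfaces in $B^4$ bounded by its components, each embedded, which meet one another in transverse double points. Denote their exterior by $V_J$. The group $H_1(V_J)$ is freely generated by the meridians, and the multivariable signature is
\[
\sigma_J(\omega)=\sigma_\omega(V_J),\qquad\omega\in(S^1\setminus\{1\})^m .
\]
It is independent of the surfaces, and it is the signature of an explicit matrix formed from the generalized Seifert matrices of $J$. See \cite{CF,Vi,CNT}.

\section{The four-manifold}

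In this section we construct a four-manifold $W$ with boundary $M$, and a configuration of closed surfaces in $W$ over whose complement $\phi$ extends. Fix an admissible system of curves.

\subsection{The twin}\label{sec:twin}

View $S^4$ as the unit sphere in $\C^2\times\R$, with coordinates $(z,w,u)$, and put
\[
U:=\left\{(z,w,u)\in S^4:\ |zw|\leq\tfrac14\right\}.
\]
This is a regular neighborhood of the union of the two spheres
\[
\Sigma_x:=\{z=0\},\qquad\Sigma_y:=\{w=0\},
\]
which meet transversely at the two poles $(0,0,\pm1)$. It is the standard twin of \cite{Mo}. Since the spheres lie in $S^4$, all their homological intersection numbers are zero.

The torus $T^2$ acts by rotating $z$ and $w$. The orbit space of $U\setminus(\Sigma_x\cup\Sigma_y)$ is an annulus, foliated by the level circles of $|zw|$. Thus
\begin{equation}\label{collar}
U\setminus(\Sigma_x\cup\Sigma_y)\cong T^2\times S^1\times(0,\tfrac14],\qquad\partial U=T^2\times S^1 .
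\end{equation}
The factor $S^1$ generates $H_1(U)\cong\Z$. Let $x,y\subset T^2$ be the circles that rotate $z$ and $w$ respectively. They are meridians of $\Sigma_x$ and $\Sigma_y$. The disjoint discs
\[
D_x:=U\cap\{u=0,\ w\in\R,\ w>|z|\},\qquad D_y:=U\cap\{u=0,\ z\in\R,\ z>|w|\}
\]
are normal discs to $\Sigma_x$ and $\Sigma_y$.

Write the factor $S^1$ as $\R/4\Z$. We choose \eqref{collar} so that the two punctured discs are
\[
x\times\{\tfrac12\}\times(0,\tfrac14]\qquad\text{and}\qquad y\times\{-\tfrac12\}\times(0,\tfrac14].
\]
The linking tori of the two poles are then isotopic, away from the spheres and the discs, to $T^2\times\{0\}$ and $T^2\times\{1\}$. Rotating $w$ slightly moves $D_x$ off itself, and rotating $z$ does the same for $D_y$. Hence each disc induces on its boundary the framing tangent to the torus $T^2\times\{\pm\frac12\}$.

\subsection{The global construction}

Let $W_0$ be the result of attaching a zero-framed $2$-handle to $B^4$ along $K$, so that $\partial W_0=M$. The surface $F$ closes up to a surface $\widehat F\subset M$, and
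\[
M=X\cup Z,\qquad Z:=\widehat F\times[-1,1].
\]
Here $X$ is obtained from $E_F$ by attaching a three-dimensional $2$-handle along $K$. In particular $H_1(X)=H$. The link $L$ lies in $Z$.

Put $K_i:=\partial F_i$. Let $Y$ be the compression body obtained from a collar of $\widehat F$ by attaching three-dimensional $2$-handles, on one side, along $K_1,\dots,K_{g-1}$. Its boundary consists of $\widehat F$ and of tori $T_1,\dots,T_g$, and
\begin{equation}\label{wedge}
Y\simeq T_1\vee\dots\vee T_g .
\end{equation}
The curves $x_i,y_i\subset\widehat F$ are joined by product annuli in $Y$ to curves on $T_i$, which we use to identify $T_i$ with $T^2$. Take copies $U_1,\dots,U_g$ of $U$, and define
\[
W:=W_0\ \cup_Z\ (Y\times S^1)\ \cup\ U_1\cup\dots\cup U_g .
\]
Here $Z\subset\partial W_0$ is glued to $\widehat F\times[-1,1]\subset\widehat F\times S^1$, and $\partial U_i$ is glued to $T_i\times S^1$. We orient $W$ compatibly with $W_0$. Then
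\[
\partial W=X\cup\left(\widehat F\times[1,3]\right),
\]
which we identify with $M$ by the evident diffeomorphism that is the identity on $X$.

Each component $L_j$ of $L$ bounds one of the chosen surfaces in $B^4\subset W_0$. It also bounds a disc outside $W_0$, which consists of a product annulus in $Y\times\{\pm\frac12\}$ and a copy of $D_x$ or $D_y$. Let $S_j$ be the union of the surface and the disc. Let $\Sigma_j$ be the sphere, in the corresponding twin, that this disc meets. The $4g$ closed surfaces $S_j,\Sigma_j$ are embedded and meet only in transverse double points. Denote their exterior by $V$.

\begin{lem}\label{untwisted}
We have $\sigma(W)=0$ and $\sum_j\left(S_j\cdot S_j+\Sigma_j\cdot\Sigma_j\right)=e$.
\end{lem}

\begin{proof}
By Section \ref{sec:twin}, the disc that caps $L_j$ induces the framing tangent to $F\times\{\pm\frac12\}$. So $S_j\cdot S_j$ is the corresponding diagonal entry of the Seifert matrix. Moreover
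\begin{equation}\label{form}
\Sigma_j\cdot\Sigma_k=0,\qquad\Sigma_j\cdot S_k=\pm\delta_{jk}.
\end{equation}
This gives the second equality.

Up to homotopy, $(Y\times S^1)\cup U_1\cup\dots\cup U_g$ is the union of the $U_i$ along a common circle, which generates each $H_1(U_i)$. Its second homology is therefore spanned by the $\Sigma_j$. The group $H_2(W_0)$ is spanned by $\widehat F$. The Mayer--Vietoris boundary map sends the $S_j$ to a basis of $H_1(Z)$. Hence $H_2(W;\Q)$ is spanned by $\widehat F$, the $\Sigma_j$ and the $S_j$. The class of $\widehat F$ comes from $\partial W$, so it lies in the radical. By \eqref{form}, the form on the span of the other classes is nondegenerate and has an isotropic subspace of half dimension.
\end{proof}

\subsection{The coefficient system}

\begin{lem}\label{extend}
The homomorphism $\phi$ extends from $\pi_1(\partial W)$ to $\pi_1(V)$ in such a way that
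\begin{enumerate}
\item on $V_L\subset V$, it is the composition $\pi_1(V_L)\to H\xrightarrow{\iota}A$;
\item at every double point of the surfaces $S_j,\Sigma_j$, the two meridians map to linearly independent elements of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $V_0:=V\cap W_0$. This is $V_L$ with a $2$-handle attached along $K$. Since $K$ has linking number zero with every component of $L$, we have $H_1(V_0)=H$. So $\iota$ defines a principal $\Gamma$-bundle over $V_0$.

The restriction of $\phi$ to $X$ is also given by $H_1(X)=H\xrightarrow{\iota}A$. We may therefore glue the bundle over $V_0$ to the bundle over $\partial W$ defined by $\phi$, along $X$. In particular we obtain a bundle over $(\widehat F\times S^1)\setminus L$.

Up to homotopy, the complement of the annuli in $Y\times S^1$ is obtained from $(\widehat F\times S^1)\setminus L$ by attaching $2$-cells along $K_1,\dots,K_{g-1}$, and then $3$-cells. The curve $K_i\times\{1\}\subset X$ is a commutator in $\pi_1(X)$, so its monodromy is trivial. Thus the bundle extends over this complement. By \eqref{collar}, the rest of $V$ is a collar. This gives the extension, and (1) holds.

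There are three kinds of double points. At a point of $S_j\cap S_k$, the two meridians are meridians of $L_j$ and $L_k$, and we apply (A1).

At the point $S_j\cap\Sigma_j$, the linking torus is isotopic to the boundary of a tubular neighborhood of $L_j$ in $Z$. The two meridians become the meridian of $L_j$ and its surface-framed longitude. The class of this longitude in $H$ is $x_i^+$ or $y_i^-$, and we apply (A2).

At the two poles of $U_i$, the meridians are represented by $x_i\times\{s\}$ and $y_i\times\{s\}$, with $s=0$ and $s=1$ respectively. For $s=0$ their classes in $H=H_1(S^3\setminus L)$ are $x_i^+$ and $y_i^-$. For $s=1$ they are $x_i^+$ and $y_i^+$. In both cases we apply (A3).
\end{proof}

\section{The abelian signatures}

We now compare the $L^2$-signature of $V$ with integrals of ordinary twisted signatures.

\subsection{Cutting along the compression body}\label{sec:cut}

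The hypersurface $Y\times\{2\}$ extends through the collars \eqref{collar} to a properly embedded copy of $Y$ in $V$. Let $V^{(1)}$ be the result of cutting $V$ along it. Let $V^{(n)}$ be the union of $n$ consecutive copies of $V^{(1)}$ in the infinite cyclic cover of $V$ dual to this hypersurface.

\begin{lem}\label{kirby}
The manifold $V^{(1)}$ is obtained from $V_L$ by attaching zero-framed $2$-handles along $K_1,\dots,K_g$.
\end{lem}

\begin{proof}
The product of $Y$ with an interval is a collar of $Z$ with four-dimensional $2$-handles attached along $K_1,\dots,K_{g-1}$, with the surface framing. This framing is zero because $K_i$ bounds $F_i$. The annuli that are removed form the product of $L$ with the collar direction. Hence $V^{(1)}$ is $V_L$ with zero-framed handles along $K,K_1,\dots,K_{g-1}$. Sliding the first handle over the others, across the planar surface $F\setminus\bigcup_iF_i$, replaces $K$ by $K_g$.
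\end{proof}

In particular, $\phi$ maps $\pi_1(V^{(1)})$ onto $\iota(H)$. The surjection $\pi_1(V)\to\Gamma/A=\Z$ is therefore, up to sign, the intersection number with $Y$. On $V^{(n)}$ the coefficient system takes its values, up to conjugation, in the free abelian group
\[
A_n:=\iota(H)+t\iota(H)+\dots+t^{n-1}\iota(H).
\]

\begin{prp}\label{cut}
For every $n\geq1$,
\[
\left|n\,\sig(V,\phi)-\int_{\Hom(A_n,S^1)}\sigma_\omega(V^{(n)})\,d\omega\right|\leq g-1 .
\]
\end{prp}

\begin{proof}
Let $V_n$ be the $n$-fold cyclic cover of $V$, with coefficient group $A\rtimes n\Z$. By (S2) we have $\sig(V_n)=n\,\sig(V)$. Cutting $V_n$ along one copy of $Y$ gives $V^{(n)}$. By (S2) and (S3), the integral in the statement is $\sig(V^{(n)})$.

By excision, $H_2(V_n,V^{(n)};\CK)\cong H_1(Y;\CK)$. Each torus $T_i$ in \eqref{wedge} has nontrivial monodromy by (A3), and so is $\CK$-acyclic. The Mayer--Vietoris sequence gives $\dim_\CK H_1(Y;\CK)=g-1$. Now apply \eqref{codim}.
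\end{proof}

\subsection{The signature of the link}

\begin{lem}\label{link}
Let $\omega$ be a character of $H$ that is nontrivial on every meridian of $L$ and on every $x_i^+$. Then
\[
\sigma_\omega(V^{(1)})=\sigma_{\widehat L}(\omega,\zeta)\qquad\text{for all }\zeta\in(S^1\setminus\{1\})^g .
\]
\end{lem}

\begin{proof}
Use the description in Lemma \ref{kirby}. Capping $F_i$ with a parallel copy of the core of the $i$-th handle gives disjoint tori $T_i'\subset\partial V^{(1)}$. Push them slightly into the interior, and let $V'$ be their exterior. We describe $V'$ in two ways.

First, take the pushed-in $F_i$ as the surfaces bounded by the $K_i$. Then $V'$ is obtained from $V_{\widehat L}$ by attaching, for each $i$, a copy of $D^2\times S^1\times I$ along $\partial D^2\times S^1\times I$. The character $(\omega,\zeta)$ extends over these pieces, since all linking numbers of $K_i$ vanish. The factor $S^1$ has monodromy $\zeta_i\neq1$, so the pair $(V',V_{\widehat L})$ is acyclic.

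Second, $V'$ is obtained from a smaller copy of $V^{(1)}$ by attaching, for each $i$, a copy of $T_i'\times I\times I$ along $T_i'\times I\times\partial I$. The character restricts to $\omega$ on the smaller copy. The curve $x_i\subset T_i'$ has monodromy $\omega(x_i^+)\neq1$, so the pair $(V',V^{(1)})$ is acyclic as well.

Hence the three manifolds have the same twisted signature.
\end{proof}

\subsection{The case of genus one}

Suppose that $g=1$. We write $H$ multiplicatively, and let $\Q(H)$ be the field of fractions of $\Z[H]$. Denote by $\tau$ the Reidemeister torsion over $\Q(H)$, normalized so that the exterior $E$ of $L$ has torsion $\tau(E)\doteq\Delta_L$, the two-variable Alexander polynomial \cite{Tu}. Here $\doteq$ means equality up to multiplication by $\pm H$. Since $\Delta_L(1,1)=\pm\ell\neq0$, the exterior $E$ is $\Q(H)$-acyclic. The function $f$ below is a form of the slope of \cite{DFL}.

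\begin{lem}\label{slope}
Assume that $X$ is $\Q(H)$-acyclic. There is an element
\[
f\doteq\frac{\tau(X)\,(1-x^+)(1-y^-)}{\Delta_L}
\]
of $\Q(H)$ which takes real values on $(S^1)^2$, and such that
\[
\sigma_\omega(V^{(1)})=\sigma_L(\omega)+\sgn f(\omega)\qquad\text{for almost every }\omega\in(S^1)^2 .
\]
The first two properties determine $f$ up to sign.
\end{lem}

\begin{proof}
Let $C$ be $E\times I$ with the $2$-handle attached along $K$, so that $V^{(1)}=V_L\cup_EC$. The other end of $C$ is the exterior $E'$ of $L$ in $M$. With coefficients in $\Q(H)$, the space $H_2(C)\cong H_2(C,E)$ is one-dimensional, with a generator given by the core of the handle. Let $f$ be its self-intersection number. It is real on $(S^1)^2$ because the intersection form is Hermitian.

For almost every $\omega$, the exterior $E$ is acyclic at $\omega$. The intersection form of $V^{(1)}$ is then the orthogonal sum of those of $V_L$ and $C$. This gives the signature formula.

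The space $H_2(C,E')$ is generated by the cocore, and the map $H_2(C)\to H_2(C,E')$ is multiplication by $\pm f$. Multiplicativity of torsion, applied to $(C,E)$ and $(C,E')$, gives $\tau(E')\doteq f\,\tau(E)$. On the other hand, $E'$ is the union, along acyclic tori, of $X$ and two copies of the product of a pair of pants with a circle. The two circles have classes $x^+$ and $y^-$. Hence $E'$ is acyclic and
\[
\tau(E')\doteq\tau(X)\,(1-x^+)(1-y^-).
\]
The last assertion holds because no nontrivial element of $H$ is real on all of $(S^1)^2$.
\end{proof}

\section{Branched covers and metabelian signatures}

It remains to relate $\rho^1(K)$ to the $L^2$-signature of $V$. We do this by finite approximation, and then prove the two theorems.

\subsection{A signature formula with ramification}

The following is a limiting form of the formula for the signature of a ramified covering \cite{H1}.

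\begin{prp}\label{ramified}
Let $W$ be a compact connected four-manifold. Let $B_1,\dots,B_m$ be closed connected embedded surfaces in its interior that meet only in transverse double points, and let $V$ be their exterior. Let $\psi:\pi_1(V)\to\Gamma$ be a homomorphism. Assume that every meridian maps to a nonzero element of $A$, and that at every double point the two meridians map to linearly independent elements. Then
\[
\rho(\partial W,\psi)=\sig(V,\psi)-\sigma(W)+\frac13\sum_{j=1}^mB_j\cdot B_j .
\]
\end{prp}

\begin{proof}
Let $d$ be the leading coefficient of $\Delta_K$. Then $A$ embeds in $A[1/d]$, which is a free $\Z[1/d]$-module of finite rank. Choose a prime $p\nmid d$ so large that the meridians remain nonzero, and the pairs at the double points remain independent, in $A/pA$. Choose integers $r_1\mid r_2\mid\cdots$ tending to infinity such that $t^{r_k}$ acts trivially on $A/p^kA$. The groups
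\[
\Gamma_k:=p^kA\rtimes r_k\Z
\]
form a decreasing sequence of normal subgroups of finite index in $\Gamma$, with trivial intersection.

Fix $k$, and put $N:=p^k$ and $G:=\Gamma/\Gamma_k$. Let $\psi_k$ be the induced homomorphism to $G$. Every meridian has order $N$ in $G$, and the two meridians at a double point generate a subgroup isomorphic to $(\Z/N)^2$. So the $G$-cover $\widetilde V$ extends to a smooth branched cover $\widetilde W\to W$, with local models $(z,w)\mapsto(z^N,w)$ and $(z,w)\mapsto(z^N,w^N)$.

The bordism group $\Omega_3(BG)$ is finite. Hence, for some $r\geq1$, the union of $r$ copies of $\partial W$ bounds a four-manifold $W'$ over $G$. Put $Q:=rW\cup(-W')$, and let $\widetilde Q$ be its branched cover. We have
\[
|G|\,\sigma(Q)=\sigma(\widetilde Q)+\sum_{\gamma\in G\setminus\{1\}}\sigma(\gamma,\widetilde Q).
\]
By the $G$-signature theorem \cite{AS}, a fixed surface $B$ with normal rotation angle $\theta$ contributes $(B\cdot B)\csc^2(\theta/2)$ to $\sigma(\gamma,\widetilde Q)$. An isolated fixed point with angles $\theta_1,\theta_2$ contributes $-\cot(\theta_1/2)\cot(\theta_2/2)$.

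Isolated fixed points lie over double points. The total contribution of such a point is $-\big(\sum_{i=1}^{N-1}\cot(\pi i/N)\big)^2=0$. The components of the preimage of $B_j$ in $\widetilde W$ have self-intersection numbers with sum $|G|N^{-2}B_j\cdot B_j$, and $\sum_{i=1}^{N-1}\csc^2(\pi i/N)=(N^2-1)/3$. Therefore
\[
\sigma(Q)=\frac{\sigma(\widetilde Q)}{|G|}+r\,\frac{N^2-1}{3N^2}\sum_jB_j\cdot B_j .
\]
By Novikov additivity and (S1), applied to $W'$, this becomes
\begin{equation}\label{finite}
\rho(\partial W,\psi_k)=\frac{\sigma(\widetilde W)}{|G|}-\sigma(W)+\frac{N^2-1}{3N^2}\sum_jB_j\cdot B_j .
\end{equation}

The complement of $\widetilde V$ in $\widetilde W$ is a regular neighborhood of at most $m|G|/N$ connected surfaces. Its second Betti number is the number of these surfaces. Hence, again by Novikov additivity,
\[
\frac{|\sigma(\widetilde W)-\sigma(\widetilde V)|}{|G|}\leq\frac mN .
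\]
Letting $k\to\infty$ in \eqref{finite} and using (S4), we obtain the proposition.
\end{proof}

\subsection{Proof of the main theorem}

Each of the surfaces $S_j,\Sigma_j$ contains a double point. So, by Lemma \ref{extend}, Proposition \ref{ramified} applies to them. Together with Lemma \ref{untwisted}, it gives
\[
\rho^1(K)=\sig(V,\phi)+\frac e3 .
\]
Part (b) of Theorem \ref{main} now follows from Proposition \ref{cut}.

For $n=1$ we have $\Hom(A_1,S^1)=\T$. By admissibility, the meridians of $L$ and the classes $x_i^+$ have nonzero images in the free abelian group $A_1$. So the hypothesis of Lemma \ref{link} holds for almost every $\omega\in\T$, and
\[
\int_\T\sigma_\omega(V^{(1)})\,d\omega=\int_{\T\times(S^1)^g}\sigma_{\widehat L}(\omega)\,d\omega .
\]
This proves the inequality in part (a). When $g=1$, the link $\widehat L$ is isotopic to $L\cup K$, which gives \eqref{genusone}. \qed

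\subsection{The pretzel knots}

We now prove Theorem \ref{946}. The knot $P(2p+1,2q+1,2r+1)$ bounds a surface $F$ of genus one, made of two discs and three twisted bands. Its exterior $E_F$ is a handlebody. The group $\pi_1(E_F)$ is freely generated by loops $\alpha,\beta$ around the outer bands, and $\gamma:=\beta^{-1}\alpha$ is a loop around the middle band.

Let $x$ run through the first two bands and $y$ through the last two. They form a free basis of $\pi_1(F)$, and their push-offs are (see \cite{CT})
\[
x^+=\gamma^{q+1}\alpha^p,\quad y^+=\beta^{r+1}\gamma^{-q},\qquad
x^-=\gamma^q\alpha^{p+1},\quad y^-=\beta^r\gamma^{-q-1}.
\]
For $R_k$ we have $q=k$ and $p=r=-k-1$. In $H$, where $\alpha$ and $\beta$ are meridians of $x$ and $y$, the four push-offs become
\[
x^+=\beta^{-k-1},\quad y^+=\alpha^{-k},\qquad x^-=\beta^{-k},\quad y^-=\alpha^{-k-1}.
\]
Thus $a=b=e=0$ in \eqref{longitudes}. Put $m:=|\ell|$. The system $(x,y)$ has $m=k+1$, and the system $(y,x)$ has $m=k$. Both are admissible, and we treat them together. In both cases $L$ is a $(2,\pm2m)$ torus link whose two strands are encircled by $\gamma$, and so
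\[
\Delta_L\doteq\frac{\gamma^m-1}{\gamma-1}\doteq\frac{\alpha^m-\beta^m}{\alpha-\beta}.
\]

We first compute the mean of $\sigma_L$, which does not depend on the orientations of the components. For suitable orientations, the signature function of this torus link is (see \cite{CMP})
\[
\sigma_L(e^{2i\theta},e^{2i\eta})=\pm\sum_{j=1}^{m-1}\sgn\left(\cos(\theta+\eta)-\cos\frac{j\pi}m\right),\qquad0<\theta,\eta<\pi .
\]
The $j$-th summand has mean $2(j/m)^2-1$. Therefore
\begin{equation}\label{toruslink}
\int_{(S^1)^2}\sigma_L(\omega)\,d\omega=\pm\frac{m^2-1}{3m}.
\end{equation}

Next we compute $f$. The space $X$ collapses to the presentation complex of $\langle\alpha,\beta\mid[x^+,y^+]\rangle$. Let $J\in\Z[H]$ be the determinant of the matrix of Fox derivatives of $(x^+,y^+)$ with respect to $(\alpha,\beta)$. The fundamental formula of Fox calculus gives $\partial[x^+,y^+]/\partial\alpha=(1-\beta)J$ in $\Z[H]$. So $X$ is acyclic with $\tau(X)\doteq J$, provided that $J\neq0$. Writing $[n]_z:=(z^n-1)/(z-1)$, we find
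\begin{align*}
J&=\beta^{-1}[q+1]_\gamma[r+1]_\beta+\gamma^{q+1}[p]_\alpha[r+1]_\beta+\gamma\beta^r[p]_\alpha[q]_\gamma\\
&=-\beta^{-k-1}\,\frac{h(\alpha)-h(\beta)}{\alpha-\beta},\qquad\text{where}\quad h(z):=\frac{(z^k-1)(z^{k+1}-1)}{z^k(z-1)}.
\end{align*}
Lemma \ref{slope} therefore gives
\[
f\doteq\frac{(h(\alpha)-h(\beta))(\alpha^m-1)(\beta^m-1)}{\alpha^m-\beta^m}.
\]
At $\alpha=e^{2i\theta}$ and $\beta=e^{2i\eta}$, the right hand side equals
\[
4\,\frac{\Phi(\theta)-\Phi(\eta)}{\cot m\theta-\cot m\eta},\qquad\text{where}\quad\Phi(\theta):=\frac{\sin k\theta\,\sin(k+1)\theta}{\sin\theta}.
\]
This is real, so it equals $\pm f$. Combining \eqref{genusone}, \eqref{toruslink} and Lemmas \ref{link} and \ref{slope}, we obtain, for $m\in\{k,k+1\}$ and for some choice of the two signs,
\begin{equation}\label{Rk}
\rho^1(R_k)=\pm\frac{m^2-1}{3m}\pm\kappa,
\end{equation}
where
\[
\kappa:=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi\sgn\Big((\Phi(\theta)-\Phi(\eta))(\cot m\theta-\cot m\eta)\Big)\,d\theta\,d\eta .
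\]

For $k=1$, take $m=1$. Then $\Phi(\theta)=\sin2\theta$, and the integrand equals $-\sgn\cos(\theta+\eta)$ almost everywhere. Hence $\kappa=\frac34-\frac14=\frac12$, and
\[
\rho^1(9_{46})=\pm\tfrac12 .
\]
The choice $m=2$ gives a check. In that case the substitution $(\theta,\eta)\mapsto(\frac\pi2-\theta,\frac\pi2-\eta)$ modulo $\pi$ shows that $\kappa=0$, while the first term of \eqref{Rk} is $\pm\frac12$.

For $k\geq3$, take $m=k+1$. Then $(m^2-1)/(3m)>1\geq|\kappa|$, so $\rho^1(R_k)\neq0$.

For $k=2$, take $m=3$. It is enough to show that $|\kappa|<\frac89$. On the six consecutive intervals of length $\pi/6$ in $(0,\pi)$, the signs of $(\Phi(\theta),\cot3\theta)$ are
\[
(+,+),\quad(+,-),\quad(-,+),\quad(+,-),\quad(-,+),\quad(-,-).
\]
The integrand is $-1$ when one of $\theta,\eta$ has type $(+,-)$ and the other has type $(-,+)$. This set has normalized measure $\frac29$. The integrand is $+1$ when one has type $(+,+)$ and the other has type $(-,-)$, a set of measure $\frac1{18}$. It is also $+1$ when $\theta\neq\eta$ are both slightly smaller than $\pi/3$, since both functions are decreasing there. So each of the values $\pm1$ is taken on a set of measure greater than $\frac1{18}$, and $|\kappa|<\frac89$. This completes the proof of Theorem \ref{946}. \qed

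\end{document}
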